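# The open crepant transformation conjecture in all genera, and the exact rank of its correction term

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Yu proved that disk potentials of semi-projective toric Calabi–Yau 3-orbifolds are preserved by crepant wall-crossing. We extend this to every genus and any number of boundary components, on inner, outer and ineffective branes. In general the identity acquires a correction, given by a finite graph sum. We compute the rank of its propagator for every wall by a lattice-point count, and we classify the walls where it vanishes. For a single wall, the hard Lefschetz condition is neither necessary nor sufficient for vanishing. For a full crepant resolution, the correction vanishes along some path if and only if the orbifold is hard Lefschetz.

## 1. Introduction

### 1.1 Previous results

In genus zero, the closed crepant transformation conjecture for toric stacks is due to Coates–Iritani–Jiang [CIJ]. For toric Calabi–Yau 3-orbifolds, the general disk statement is due to Yu [Yu].

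In higher genus, results for this class cover special cases:

- the open theory of $[\mathbb C^2/\mu_n]\times\mathbb C$ and $[\mathbb C^3/\mu_2^2]$ [BCR, BC];
- orbifolds with transverse $A$-singularities [R];
- the closed theory of $[\mathbb C^3/\mu_3]$ [LP, CI].

Conditions of hard Lefschetz type are known to suffice for the flat structures on the two sides to agree [BG, CIT, I]. Examples where they do not agree appear in [CIT, C].

Fang–Liu–Zong [FLZ] and Fang–Liu–Yu–Zong [FLYZ] proved the remodeling theorem, which is our main input. In [FLYZ, §1.5] an all-genus crepant transformation statement, up to a modular transformation, is announced as forthcoming work. The mechanism is a change of Bergman kernel, which goes back to [ABK, EO, EMO, BKMP].

Theorem A below carries out that mechanism in full. Theorems B, C and D go beyond the announced statement: they determine how large the modular transformation is and when it is absent.

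### 1.2 Setting

Let $\Delta$ be a lattice polygon, $\mathcal P=\Delta\cap\mathbb Z^2$, and $I\subset\mathcal P$ the set of interior points. A regular triangulation $T$ with vertex set $V(T)\subset \mathcal P$ defines a semi-projective toric Calabi–Yau 3-orbifold $\mathcal X_T$. We fix two such triangulations $T_\pm$ and write $\mathcal X_\pm$.

For $c\in\mathbb C^{\mathcal P}$ put
$$H_c=\sum_m c_mu^m,\qquad u\in(\mathbb C^*)^2.$$
Call $c$ *nondegenerate* if the coefficients at the vertices of $\Delta$ are nonzero, and $H_c$ and its edge truncations define smooth reduced curves in $(\mathbb C^*)^2$. Let $\mathcal M$ be the set of such $c$. The compactified mirror curve $C=C_c$ has genus $|I|$.

The large radius domain $U_T\subset\mathcal M$ consists of those $c$ for which $(-\log|c_m|)$ lies sufficiently deep in the secondary cone of $T$. Here $c_m=0$ is allowed for $m\notin V(T)$.

**Framings and phases.** A framing is a primitive vector $f\in\mathbb Z^2$, and we put $X=u^f$. We assume that $f$ is *generic*, meaning parallel to no edge of $T_\pm$. This excludes finitely many framings.

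A *phase* is an Aganagic–Vafa brane together with a character of its generic stabilizer [FLYZ]. An edge of $T$ of lattice length $\ell$ carries $\ell$ phases. Their potentials are the discrete Fourier transforms of the $\ell$ components used in [Yu].

Given $n$ phases, $F_{g,n}(t;X_1,\dots,X_n)$ denotes the genus-$g$ open Gromov–Witten potential, normalized as in §2. The potential $F_{g,0}$ is the closed one. The variables $t=(t_m)_{m\in\mathcal P}$ are the equivariant flat coordinates, and $\tau$ denotes the usual closed flat coordinates.

**Paths.** Let $S$ be a regular subdivision of $\Delta$ refined by both $T_\pm$. Let $\nu:\mathcal P\to\mathbb Z$ be the restriction of a convex piecewise linear function whose domains of linearity are the cells of $S$. An *$S$-path* is a path
$$c_m(\theta)=a_m(\theta)\,\varepsilon^{\nu(m)},\qquad 0\le\theta\le1,$$
with two properties:

- $a(\theta)$ is nondegenerate on every cell of $S$;
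- for all small $\varepsilon>0$, the endpoints lie in $U_{T_-}$ and $U_{T_+}$.

We take $\varepsilon$ small. Such paths exist because nondegeneracy is a Zariski open condition. Every path in $\mathcal M$ between the two domains is a $\{\Delta\}$-path.

An $S$-path matches bijectively the phases of $\mathcal X_-$ and $\mathcal X_+$ that lie on edges of $S$; see (I2) below. For the subdivision of a single wall, this includes all three cases of [Yu].

### 1.3 Results

Let $\mathcal G_{g,n}$ be the finite set of connected graphs with $n$ labelled legs and vertex genera $g_v$ satisfying $\sum g_v+b_1=g$, subject to the following rule. A vertex with $n_v$ legs and $k_v$ half-edges must be either *stable*, meaning $2g_v-2+n_v+k_v>0$, or a *disk*, meaning $(g_v,n_v,k_v)=(0,1,1)$. The graph with one vertex and no edges is always included.

For $a\in I$ write $\partial_a=\partial/\partial t_a^-$, taken at fixed $X_i$.

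**Theorem A (all genera).** Fix an $S$-path. There is a symmetric matrix $\kappa^{ab}(t^-)$, $a,b\in I$, independent of the framing and of constant rank $\rho$, with the following properties.

1. For $(g,n)\ne(0,0),(1,0)$ and any matched phases, $F^+_{g,n}$ continues analytically along the path, and
$$F^+_{g,n}=\sum_{G\in\mathcal G_{g,n}}\frac1{|\mathrm{Aut}\,G|}\sum_{\text{indices}}\ \prod_{\text{edges}}\kappa^{ab}\prod_v\partial_{a_1}\cdots\partial_{a_{k_v}}F^-_{g_v,n_v}.\tag{1}$$
Each half-edge carries an index in $I$.

2. The following are equivalent:
   - (a) $\rho=0$;
   - (b) $F^+_{g,n}=F^-_{g,n}$ for all $(g,n)$ and all phases as in part 1;
   - (c) $F^+_{0,2}=F^-_{0,2}$ for one pair of matched phases;
   - (d) $\tau^+$ is an affine-linear function of $\tau^-$.

3. Take *any* $n\geq1$ phases of $\mathcal X_+$ and *any* $n$ phases of $\mathcal X_-$. After a further continuation in the $X_i$, formula (1) holds for the differentials $d_1\cdots d_nF_{g,n}$, with the classical disk and annulus terms of (I5) restored.

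Part 3 includes branes on a flopped curve, which are excluded in [Yu]. The first two cases of (1) are
$$F^+_{0,1}=F^-_{0,1},\qquad F^+_{0,2}=F^-_{0,2}+\sum\kappa^{ab}\,\partial_aF^-_{0,1}(X_1)\,\partial_bF^-_{0,1}(X_2).$$
The first is Yu's theorem for generic framing.

Now let $T_\pm$ be separated by a single wall, with subdivision $S$. Call the points of $V=V(T_+)\cup V(T_-)$ *marked*. The wall is given by a circuit in $V$ [GKZ, Ch. 7], with primitive relation
$$\sum e_m(m,1)=0.$$
A cell of $S$ containing the circuit is *active*. It has four marked points. There are three types of wall:

- **Flop:** one active quadrilateral.
- **Star:** one active triangle with a marked interior point.
- **Edge:** one or two active triangles, with a marked point inside the edge being subdivided.

Choose $k\in\mathbb Z^V$ with $\sum k_me_m=1$. Put $a_m=z^{k_m}$ for $m\in V$ and $a_m=0$ otherwise. With a suitable sign of $e$, the limit $z\to0$ gives $T_+$ and $z\to\infty$ gives $T_-$. A *direct path* is the $S$-path obtained by moving $z$ along a ray from near $\infty$ to near $0$ that misses
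$$z_*=\prod_{e_m\neq0} e_m^{e_m}.$$

For an active cell $P$, move one marked point to the origin, and let $\Lambda_P\subset\mathbb Z^2$ be generated by the marked points of $P$. For $\chi\in\mathbb Z^2/\Lambda_P$, let $n_P(\chi)$ be the number of interior lattice points of $P$ in the class $\chi$.

**Theorem B (rank formula).** Along every direct path,
$$\rho=\sum_{P\text{ active}}\ \sum_{\chi\in\mathbb Z^2/\Lambda_P}\min\{n_P(\chi),\,n_P(-\chi)\}.$$

**Theorem C (classification).** Along a direct path, Yu's identity $F^+_{g,n}=F^-_{g,n}$ holds without correction in all genera if and only if the wall is one of the following.

1. A flop whose quadrilateral has no interior lattice point.
2. An edge wall for which each active triangle is lattice equivalent to $\mathrm{conv}\{(0,0),(r,0),(0,\ell)\}$, with the vertical side subdivided, and
$$r=1,\qquad\text{or}\qquad \ell=2,\qquad\text{or}\qquad r=\ell=3.$$

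For every other wall the identity already fails for annuli, for every pair of matched phases and every generic framing.

Let $\gamma(\mathcal X_T)$ be the number of lattice points interior to triangles of $T$. It equals the number of twisted sectors of age 2. It vanishes exactly when $\mathcal X_T$ is hard Lefschetz.

**Theorem D (arbitrary paths).** Along every path,
$$\rho\ge|\gamma(\mathcal X_+)-\gamma(\mathcal X_-)|.$$
If $\mathcal X_+$ is a manifold and $T_+$ refines $T_-$, then $\rho=\gamma(\mathcal X_-)$ along every $T_-$-path. Hence, for a crepant resolution, the uncorrected identity holds along some path if and only if the orbifold is hard Lefschetz.

**Examples.**

- For $K_{\mathbb P^2}$ and $[\mathbb C^3/\mu_3]$, Theorem B gives $\rho=1$. For $K_{\mathbb P(1,1,3)}$ and $[\mathbb C^3/\mu_5]$ it gives $\rho=2$.
- The orbifolds $[\mathbb C^3/(\mu_r\times\mu_2)]$, $r\ge3$, and $[\mathbb C^3/\mu_3^2]$ are not hard Lefschetz. Their partial resolutions in Theorem C nevertheless need no correction.
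- The square with vertices $(\pm1,0),(0,\pm1)$ gives a flop between two hard Lefschetz orbifolds, yet $\rho=1$ along a direct path. The detour through their common resolution $K_{\mathbb P^1\times\mathbb P^1}$ crosses two walls with $r=1$, so it has $\rho=0$. The restriction to direct paths in Theorems B and C therefore cannot be dropped.

## 2. Results used

We identify $H_1(C;\mathbb C)$ with $H^1(C;\mathbb C)$ by Poincaré duality. The Hermitian form $h(\alpha,\beta)=i\int\alpha\wedge\bar\beta$ is flat, positive on $H^{1,0}$, and negative on $H^{0,1}$. The forms
$$\omega_m=\operatorname{Res}\frac{u^m}{H_c}\,\frac{du_1}{u_1}\wedge\frac{du_2}{u_2},\qquad m\in I,$$
are a basis of $H^{1,0}(C)$.

Complete $f$ to an oriented lattice basis $(f,f')$, and put $x=\log u^f$ and $y=\log u^{f'}$. A *slice* is a subset of $\mathcal M$ on which the boundary coefficients are fixed. Differentiating $H_c=0$ at fixed $x$ gives
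$$\partial(y\,dx)/\partial c_m=\omega_m\qquad(m\in I).\tag{2}$$

**(I1) The mirror map** [FLT, §4; FLZ, §3]. Let $b_v(m)$, $v\in V(T)$, be the barycentric coordinates of $m\in\mathcal P$ in $T$. The function $t_m$ is a convergent hypergeometric series on $U_T$, plus $\log c_m$ when $m\in V(T)$. The monomials $c^d$ of the series satisfy:

- $\sum_j d_j(j,1)=0$;
- $d_v\equiv-b_v(m)\pmod{\mathbb Z}$ for $v\in V(T)$;
- $d_j\in\mathbb Z_{\ge0}$ unless $j$ is a vertex of the smallest simplex of $T$ containing $m$.

The $t_m$ are local coordinates. The $\tau$'s are a basis of those linear combinations of the $t_m$ that are invariant under the rescalings $c_m\mapsto\lambda_0\lambda^mc_m$. The A-model open variable is a root of $X\exp(\sum w_vt_v)$. Here $v$ runs over the vertices of a triangle adjacent to the brane, $\sum w_vv=f$, and $\sum w_v=0$. In this way we regard the potentials as functions of $(t,X_i)$.

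Two facts follow from the shape of the series. First, $t_m$ is constant on slices when $m\in\partial\Delta$. Second, the group $\Gamma=\mathbb Z^{V(T)}$ of loops $\log c_v\mapsto\log c_v+2\pi ik_v$ acts on $dt_m$ by the character
$$\psi_m(k)=\exp\Big(-2\pi i\sum_v b_v(m)k_v\Big).\tag{3}$$

**(I2) Toric degenerations** (see [GKZ, Ch. 11] and [FLZ, §5.4]). Let $c=a\varepsilon^\nu$, with $a$ nondegenerate on the cells of $S$. As $\varepsilon\to0$, the curve $C$ degenerates to a nodal union of the curves $C_P$ defined by the restrictions $a|_P$. The nodes correspond to the roots of the edge polynomials of the interior edges.

If $W_S$ is the span of the vanishing cycles, then
$$W_S^\perp/W_S=\bigoplus_P H^1(C_P),$$
compatibly with $h$. The monodromy in $\varepsilon$ is a product of positive powers of Dehn twists. It is therefore unipotent, with fixed space $W_S^\perp$.

For a triangle $\sigma$ of $T$, we let $C_\sigma$ be the curve defined by the three vertex monomials. If $T$ refines $S$, the degeneration to $\bigcup C_\sigma$ factors through the degeneration to $\bigcup C_P$.

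Along an edge of $S$, suitable rescaled monomial coordinates turn the equation of $C$ into $p(w_2)+o(1)=0$, where $p$ is the edge polynomial. Each root of $p$ gives an annulus in $C$ on which $w_2$ is nearly constant. It surrounds a node or a puncture. On it $X$ is a constant times $w_1^jw_2^{j'}$, with $j\ne0$ by genericity, so a branch $\xi$ of $X^{1/j}$ is a coordinate.

For $S=T$ these annuli correspond to the phases. Along an $S$-path the roots stay simple, so the annuli and the branches $\xi$ are carried along the path. This defines the matching of phases.

**(I3) The A-cycles** [FLZ, §5]. The A-cycles span a flat Lagrangian subspace $L_T\subset H_1(C;\mathbb C)$, chosen so that their periods give the mirror map. Precisely, consider cycles on the affine curve that are null-homologous in $(\mathbb C^*)^2$ and have image in $L_T$. Modulo constants, the periods of $y\,dx$ over these cycles are the linear combinations of the $\tau$'s.

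**(I4) Topological recursion** [EO]. A Lagrangian subspace $L$ transverse to $H^{1,0}$ determines a unique Bergman kernel $B$ with zero periods on $L$. Suppose $dx$ has simple zeros, with local involutions $p\mapsto\bar p$. Put $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and
$$\omega_{g,n+1}(p_0,p_N)=\sum_{dx=0}\operatorname*{Res}_p\frac{\int_{\bar p}^pB(p_0,\cdot)}{2(y(p)-y(\bar p))dx(p)}\Big(\omega_{g-1,n+2}(p,\bar p,p_N)+{\sum}'\omega_{g_1,|N_1|+1}(p,p_{N_1})\,\omega_{g_2,|N_2|+1}(\bar p,p_{N_2})\Big).$$
Here $N=\{1,\dots,n\}$. The primed sum is over $g_1+g_2=g$ and $N_1\sqcup N_2=N$, omitting terms containing $\omega_{0,1}$. We use two standard properties.

- *Dilaton equation.* With $d\Phi=y\,dx$, we have $\sum\operatorname{Res}\Phi\,\omega_{g,n+1}=(2-2g-n)\omega_{g,n}$ whenever $2g-1+n>0$. For $n=0$ and $g\ge2$, this defines $\omega_{g,0}$.
- *Variation formula* [EO, Theorem 5.1]. If $\partial(y\,dx)=\oint_\beta B$ at fixed $x$, then $\partial\omega_{g,n}=\oint_\beta\omega_{g,n+1}$.

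**(I5) The remodeling theorem** [FLZ; FLYZ, Theorem 1.1]. Take $L=L_T$ and $c\in U_T$. Under the mirror map, $F_{g,n}$ is the Laurent series in $\xi_1,\dots,\xi_n$, with all exponents nonzero, such that
$$d_1\cdots d_nF_{g,n}=\omega_{g,n}$$
on the product of the annuli of the chosen phases. Two *classical terms* are first removed:

- from $\omega_{0,1}$, the multiples of $dx$ and $x\,dx$;
- from $\omega_{0,2}$, the term $d\xi_1d\xi_2/(\xi_1-\xi_2)^2$, when the two phases coincide.

In the closed sector, $F_{g,0}=\omega_{g,0}$ for $g\geq2$. For constant vector fields in the flat coordinates, with cycles as in the variation formula,
$$\partial F_{1,0}=\oint_\beta\omega_{1,1},\qquad \partial\partial'\partial''F_{0,0}=\oint_\beta\oint_{\beta'}\oint_{\beta''}\omega_{0,3}.$$
Here $F_{0,0}$ includes its equivariant classical cubic term. The cited theorems contain signs depending only on $(g,n)$, which we absorb into $F_{g,n}$.

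## 3. The Lagrangian of a triangulation

For a flat class $\alpha$, define a one-form along the slices by
$$\operatorname{Per}(\alpha)=\sum_{m\in I}\Big(\oint_\alpha\omega_m\Big)dc_m.$$
Loops around the punctures span $H_1((\mathbb C^*)^2;\mathbb C)$. So every class on $C$ lifts to a cycle on the affine curve that is null-homologous in the torus. By (2), (I1) and (I3),
$$\operatorname{Per}(L_T)=\operatorname{span}_{\mathbb C}\{d\tau\}=\operatorname{span}_{\mathbb C}\{dt_m:m\in I\}\quad\text{along slices}.\tag{4}$$

**Lemma 1.** The map $\operatorname{Per}$ is injective on germs of flat classes on $\mathcal M$.

*Proof.* By analytic continuation, the kernel $Z$ is a local subsystem over $\mathcal M$. It pairs trivially with $H^{1,0}$, so it lies in $H^{1,0}$, and $h$ is positive definite on it. Any unipotent monodromy therefore acts trivially on $Z$.

Apply (I2) to a regular unimodular triangulation. This gives $Z\subset W^\perp$. All components of that degeneration are rational, so $W^\perp=W$. Since $h$ vanishes on $W$, we get $Z=0$. ∎

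**Lemma 2.** We have $W_T\subset L_T\subset W_T^\perp$, and
$$L_T/W_T=\bigoplus_\sigma H^{0,1}(C_\sigma).\tag{5}$$

*Proof.* By (3), (4) and Lemma 1, $L_T$ is $\Gamma$-invariant and is a sum of eigenlines with characters among the $\psi_m$. These characters have finite order. The unipotent monodromy of the degeneration to $\bigcup C_\sigma$ comes from an element of $\Gamma$, so it fixes $L_T$ pointwise. Thus $L_T\subset W_T^\perp$. Since $L_T$ is Lagrangian, $W_T\subset L_T$.

Rescaling the three coefficients of $C_\sigma$ to $1$ identifies it with a fixed curve. Under this identification $\Gamma$ acts by torus translations. For $m$ interior to $\sigma$, the residue form $\omega_m$ on $C_\sigma$ becomes $\prod_v c_v^{-b_v(m)}$ times a fixed eigenform $\omega_m^0$.

The flat class $\overline{\omega_m^0}$ pairs nontrivially with $\omega^0_m$. Its $\omega_m$-period is therefore a nonzero multiple of $\prod_v c_v^{-b_v(m)}$, so its character is $\psi_m$. By conjugation, the characters occurring in $H^{1,0}(C_\sigma)$ are the $\psi_m^{-1}$.

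No such $\psi_m^{-1}$ equals any $\psi_{m'}$. Equality would force $b_v(m')=1-b_v(m)$ at the three vertices of $\sigma$, and these three numbers sum to $2$. Hence $L_T/W_T\subset\bigoplus H^{0,1}(C_\sigma)$. The two sides have the same dimension. ∎

**Corollary 3.** The form $h$ is negative semidefinite on $L_T$, of rank $\gamma(\mathcal X_T)$. After parallel transport to any point of $\mathcal M$, the subspace $L_T$ is transverse to $H^{1,0}$. Consequently its Bergman kernel continues holomorphically along every path, and the continued functions $t_m$, $m\in I$, remain local coordinates on slices.

*Proof.* The first statement follows from (5). Semidefiniteness is preserved by parallel transport, and $h$ is positive definite on $H^{1,0}$, which gives transversality. The pairing of $L_T$ with $H^{1,0}$ is then perfect, so (4) gives the last statement. ∎

## 4. Proofs of Theorems A and D

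Transport $L_+=L_{T_+}$ along the path, so that $L_+$ and $L_-$ lie in the same space. Write $B_\pm$ and $\omega^\pm_{g,n}$ for the corresponding kernels and forms.

The zeros of $dx$ are simple on $U_{T_\pm}$, hence outside a proper algebraic subset of $\mathcal M$. We perturb the path slightly to avoid that subset. The continued forms depend only on $c$ and the transported Lagrangian, so they do not depend on the perturbation.

### 4.1 The propagator

The fields $\partial_a$ are tangent to slices. By (2) and Corollary 3, the forms $\eta_a=\partial_a(y\,dx)$ are a basis of $H^{1,0}$. By (4), their periods on $L_-$ are constant. The Riemann bilinear relations therefore give flat classes $\beta_a$, forming a basis of $H_1/L_-$, with
$$\oint_{\beta_a}B_-(p,\cdot)=\eta_a(p).$$
Write $\mathcal I_a$ for integration of one variable over $\beta_a$. Since the $\beta_a$ are flat, the variation formula can be iterated:
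$$\partial_{a_1}\cdots\partial_{a_k}\omega^-_{g,n}=\mathcal I_{a_1}\cdots\mathcal I_{a_k}\omega^-_{g,n+k}.\tag{6}$$

The difference of the two kernels is holomorphic and symmetric. Define $\kappa$ by
$$B_+-B_-=\sum\kappa^{ab}\eta_a\otimes\eta_b.\tag{7}$$
By (2), this does not depend on $f$.

For $i\in I$, let $\alpha_i\in L_+$ satisfy $\operatorname{Per}(\alpha_i)=dt_i^+$. Write $\alpha_i\equiv\sum_bM_{ib}\beta_b$ modulo $L_-$, where $M$ is a constant matrix. The matrix
$$J_{ia}=\oint_{\alpha_i}\eta_a=\partial t_i^+/\partial t_a^-$$
is invertible by Corollary 3. Integrating (7) over $\alpha_i$ gives $-M=J\kappa$. Hence
$$\kappa=-J^{-1}M,\qquad \rho=\operatorname{rank}M=\dim L_+/(L_+\cap L_-).\tag{8}$$

### 4.2 The graph sum

The next lemma is the change-of-kernel formula of [EO, §6] and [EMO]. We include a proof to fix conventions.

**Lemma 4.** For $(g,n)\neq(0,0),(1,0)$, the form $\omega^+_{g,n}$ equals the sum (1) with vertex factors $\mathcal I_{a_1}\cdots\mathcal I_{a_{k_v}}\omega^-_{g_v,n_v+k_v}$.

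*Proof.* Call the sum $\tilde\omega_{g,n}$. The case $(0,1)$ is trivial, and $\tilde\omega_{0,2}=B_+$ by (7). We show that $\tilde\omega$ satisfies the recursion for $B_+$. Represent the $\beta_a$ by cycles avoiding the zeros of $dx$.

Let $2g-1+n>0$. In a graph of $\mathcal G_{g,n+1}$, the leg $p_0$ lies either on a stable vertex $v$, or on a disk vertex joined to a stable vertex $v$. Let $\Sigma$ be the sum over graphs of the first kind. Then
$$\tilde\omega_{g,n+1}=\Big(1+\sum\kappa^{ab}\eta_a(p_0)\,\mathcal I_b\Big)\Sigma,$$
where $\mathcal I_b$ acts on the variable of that leg.

Apply the recursion for $\omega^-$ at $v$, in the variable $p_0$. The operator in parentheses turns $B_-$ into $B_+$ in the recursion kernel. The bracket in the recursion either lowers the genus of $v$ or splits $v$ in two, and it creates two legs $p,\bar p$. An unstable vertex created this way is either a disk, with factor $\mathcal I_aB_-=\eta_a$, or an isolated vertex of type $(0,2)$.

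The resulting graphs are exactly those contributing to $\tilde\omega_{g-1,n+2}+\sum'\tilde\omega\,\tilde\omega$. The inverse operation joins $p$ to $\bar p$ and contracts the new edge, which always produces a stable vertex. The two operations are inverse on isomorphisms as well as on graphs, so the symmetry factors agree. This proves the lemma for $n\ge1$.

For $n=0$ and $g\ge2$, apply $\sum\operatorname{Res}\Phi$ to $\tilde\omega_{g,1}$. A leg on a disk vertex contributes zero, because $\eta_a$ is holomorphic. Otherwise the dilaton equation removes the leg from its vertex $v$ and multiplies by $2-2g_v-k_v$. This factor is zero if $v$ becomes unstable. Summing over the vertices of a closed graph gives $2-2g$, as required. ∎

### 4.3 Proof of Theorem A

*Part 1.* By Corollary 3, the forms $\omega^+_{g,n}$ continue along the path. The annuli of the matched phases persist along the path and contain no zeros of $dx$. So the Laurent expansions of these forms converge there and continue $F^+_{g,n}$.

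Expand Lemma 4 on these annuli. By (6) and (I5), each stable vertex factor is the differential, in its leg variables, of the corresponding factor in (1). The classical term of $B_-$ is killed by $\partial_a$ and causes no change.

The disk factor $\eta_a$ differs from $d\,\partial_aF^-_{0,1}$ by its winding-zero term. This term is proportional to $\oint_\lambda\eta_a$, where $\lambda$ is the core of the annulus. The class of $\lambda$ lies in $W_S\subset L_+\cap L_-$; for an outer phase it is zero. Integrating (7) over $\lambda$ gives
$$\sum_a\kappa^{ab}\oint_\lambda\eta_a=0.$$
So the winding-zero terms drop out. Integrating term by term in the $\xi_i$ gives (1).

*Part 2.* Part 1 gives (a)⇒(b), and (b)⇒(c) is clear. If (c) holds, then $B_+-B_-$ vanishes on an open subset of $C\times C$. It therefore vanishes identically, and $\kappa=0$.

By (8), condition (a) means $L_+=L_-$. This implies (d) by (I3). Conversely, (d) and (4) give $\operatorname{Per}(L_+)\subset\operatorname{Per}(L_-)$. Lemma 1 then gives $L_+=L_-$.

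*Part 3.* Lemma 4 and (6) are identities of forms on $C^n$, and $C$ is connected. Continue the $i$-th variable along a path in $C$ from the chosen annulus of $\mathcal X_+$ to the chosen annulus of $\mathcal X_-$, avoiding the zeros and poles of $dx$. Carry the branches of $x$, $y$ and $\xi$ along, and apply (I5) at both ends. ∎

### 4.4 Proof of Theorem D

The form $h$ is semidefinite on $L_\pm$, of rank $\gamma(\mathcal X_\pm)$. Restricting a semidefinite form to a subspace of codimension $\rho$ lowers its rank by at most $\rho$. So the rank of $h$ on $L_+\cap L_-$ lies in both intervals
$$[\gamma(\mathcal X_\pm)-\rho,\ \gamma(\mathcal X_\pm)].$$
This proves the inequality.

Along a $T_-$-path, both Lagrangians contain $W_{T_-}$. By (5), this subspace has codimension $\gamma(\mathcal X_-)$ in $L_-$. So $\rho\le\gamma(\mathcal X_-)$. If $\mathcal X_+$ is a manifold, then $\gamma(\mathcal X_+)=0$, and equality follows. The last statement follows from Theorem A(2). ∎

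## 5. Proof of Theorem B

### Step 1. Reduction to one cell

As $z\to0$ or $z\to\infty$, the curve $C_P(z)$ degenerates according to the restriction of $T_+$ or $T_-$ to $P$. Let $L_P^\pm\subset H^1(C_P(z))$ be the Lagrangian defined by formula (5) for that degeneration, transported along the chosen ray.

The degeneration for $T_\pm$ factors through the one for $S$. Lemma 2 therefore gives
$$W_S\subset L_\pm\subset W_S^\perp,\qquad L_\pm/W_S=\bigoplus_PL_P^\pm.$$
If $P$ is not active, then $C_P(z)$ is constant up to rescaling, and $L_P^+=L_P^-=H^{0,1}(C_P)$. Hence, by (8),
$$\rho=\sum_{P\text{ active}}\dim L_P^+/(L_P^+\cap L_P^-).\tag{9}$$

### Step 2. Decomposition into characters

Fix an active cell $P$ with a marked point at the origin. The finite group
$$K=\operatorname{Hom}(\mathbb Z^2/\Lambda_P,\mathbb C^*)$$
acts on every $C_P(z)$ by torus translations. So $H^1(C_P(z))=\bigoplus_\chi E_\chi$ as local systems. The form $\omega_m$ has character $m$ modulo $\Lambda_P$, which gives
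$$\dim E_\chi^{1,0}=n_P(\chi),\qquad\dim E_\chi^{0,1}=n_P(-\chi).$$

The group $K$ also acts holomorphically on the two limiting nodal curves. It therefore preserves $L_P^\pm$, and $L_P^\pm=\bigoplus_\chi L_\chi^\pm$.

Each $L^\pm_\chi$ is negative semidefinite, so it meets $E_\chi^{1,0}$ trivially and has dimension at most $n_P(-\chi)$. These upper bounds sum to the genus of $C_P$, which is $\dim L^\pm_P$. Thus
$$\dim L_\chi^\pm=n_P(-\chi).\tag{10}$$

### Step 3. The monodromy at $z_*$

We claim that $C_P(z)$ is smooth for $z\in\mathbb C^*\setminus\{z_*\}$, and that the monodromy $R_*$ about $z_*$ satisfies
$$\operatorname{rank}(R_*-1)\le1\quad\text{on each }E_\chi.\tag{11}$$
We regard $C_P(z)$ as a curve in the toric surface of $P$. It meets transversally each boundary divisor whose edge polynomial is a binomial.

*Flop and star walls.* A point $u$ of the torus is a singular point of the curve exactly when
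$$a_mu^m=\mu e_m\tag{12}$$
for some $\mu\ne0$ and all four marked points $m$. Since $e$ is primitive, (12) is solvable exactly when $z=z_*$. The solutions then form one $K$-orbit.

Each solution is a node. Indeed, $\sum e_m\phi(m)^2$ is a nondegenerate quadratic form on functions $\phi$ on the four points. The constants are isotropic, and their orthogonal complement is the space of affine functions. So the induced form on affine functions modulo constants is nondegenerate. Up to the factor $\mu$, this form is the logarithmic Hessian.

*Edge walls.* Choose coordinates so that $P=\mathrm{conv}\{(0,0),(0,\ell),(r,-s)\}$, with $r\geq1$ and fourth marked point $(0,j)$. The curve is
$$u_1^r=u_2^s\,p_z(u_2),\tag{13}$$
where $p_z$ is a trinomial with exponents $0,j,\ell$. If $r=1$, the curve is rational and there is nothing to prove.

For $r\geq 2$, the singular points lie over the multiple roots of $p_z$. These roots satisfy (12) for the three collinear points. So they occur exactly when $z=z_*$, and they form one orbit under $\mu_{\gcd(j,\ell)}$, a group onto which $K$ surjects. They are double roots, since a trinomial has no nonzero triple root.

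Each Milnor fibre is a $\mu_r$-cover of a disk, totally branched at two points. It retracts onto $r$ arcs joining two points, and $\mu_r\subset K$ permutes these arcs cyclically. Its first homology is therefore generated by the $\mu_r$-translates of one cycle.

In all cases, the vanishing homology at $z_*$ is a cyclic $\mathbb C[K]$-module, so each character occurs in it at most once. The image of $R_*-1$ lies in the image of the vanishing homology. This proves (11).

Let $R_0$ and $R_\infty$ be the monodromies along a small and a large counterclockwise circle, both joined to the base point along the chosen ray. They generate the monodromy group, and $R_0^{-1}R_\infty$ is conjugate to $R_*$. The description (5) is invariant under the local monodromy of its degeneration. Therefore, on $E_\chi$,
$$\operatorname{rank}(R_0-R_\infty)\le1,\qquad R_0L_\chi^+=L_\chi^+,\qquad R_\infty L_\chi^-=L_\chi^-.\tag{14}$$

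### Step 4. Each nonzero $E_\chi$ is irreducible

By Deligne's semisimplicity theorem [D, 4.2.6], $E_\chi$ is a direct sum of irreducible local systems. Suppose there are at least two summands. By (14), $R_0=R_\infty$ on one of them.

That summand contains a common eigenvector. Its eigenvalue is a root of unity, because local monodromy is quasi-unipotent. After a base change $z=w^N$, the family therefore has a nonzero monodromy-invariant class in $H^1$.

By the global invariant cycle theorem [D, 4.1.1], this class comes from $H^1$ of a smooth projective model of the total space. That model is birational to the surface
$$\mathcal Y=\Big\{\sum_{m\in V\cap P}w^{Nk_m}u^m=0\Big\}\subset(\mathbb C^*)^3.$$

The four exponents $(m,Nk_m)$ are affinely independent. Indeed, the only affine relation among the four points $m$ is $e$, and $\sum e_mk_m=1$. So $\mathcal Y$ is the preimage of the plane $1+v_1+v_2+v_3=0$ under an isogeny of tori.

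Every isogeny divides some power map. Hence $\mathcal Y$ is dominated by a Fermat surface
$$1+v_1^d+v_2^d+v_3^d=0;$$
this is Shioda's observation on Delsarte surfaces [S]. A smooth surface in $\mathbb P^3$ has no nonzero holomorphic one-forms, and such forms pull back injectively under dominant rational maps. So the model of $\mathcal Y$ has $H^1=0$, a contradiction.

### Step 5. General position

We claim that
$$L^+_\chi\cap L^-_\chi=0\qquad\text{or}\qquad L^+_\chi+L^-_\chi=E_\chi.$$
The argument is a variant of a standard one for hypergeometric groups [BH]. By (14), write $R_0-R_\infty=v\otimes\phi$, with $v$ a vector and $\phi$ a linear form. Suppose both alternatives fail.

If $\phi$ vanishes on $L^+_\chi\cap L^-_\chi$, then $R_0=R_\infty$ there. By (14), the intersection is then invariant under both operators.

Otherwise, choose $\alpha$ in the intersection with $\phi(\alpha)=1$. Then
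$$v=R_0\alpha-R_\infty\alpha\in L^+_\chi+L^-_\chi.$$
By (14), the sum is then invariant under both operators.

Either way there is a nonzero proper invariant subspace, contradicting Step 4.

By (10), both subspaces have dimension $n_P(-\chi)$, inside a space of dimension $n_P(\chi)+n_P(-\chi)$. The claim therefore gives
$$\dim L_\chi^+/(L_\chi^+\cap L_\chi^-)=\min\{n_P(\chi),n_P(-\chi)\}.$$
Summing over $\chi$ and using (9) proves Theorem B. ∎

## 6. Proof of Theorem C

Let $\delta(P)$ be the contribution of $P$ in Theorem B. By Theorems A(2) and B, it suffices to decide when $\delta(P)=0$.

This happens exactly when each $E_\chi$ has pure Hodge type. In that case:

- $H^{1,0}(C_P(z))$ is a sum of some of the $E_\chi$, so it is flat;
- $h$ is definite on each $E_\chi$, so every unipotent monodromy is trivial.

**Star walls.** The marked interior point gives $n_P(0)\ge1$. Hence $\delta(P)\ge1$.

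**Flops.** If $P$ has no interior lattice point, then $\delta(P)=0$.

Suppose instead that $m$ is an interior lattice point. The nodes of $C_P(z_*)$ lie in the torus, where $u^m\neq0$. So $\omega_m$ has a nonzero residue on each branch of each node. The vanishing cycles thus have nonzero periods and are nonzero in homology. By the Picard–Lefschetz formula, $R_*$ is a nontrivial unipotent operator. Hence $\delta(P)>0$.

**Edge walls.** Use the equation (13), where $\ell\ge2$. If $r=1$, the genus is zero and $\delta(P)=0$.

Let $r\ge2$. The curve is a $\mu_r$-cover of $\mathbb P^1$, totally ramified over the $\ell$ roots of $p_z$. It is also branched over $0$ if $r\nmid s$, and over $\infty$ if $r\nmid s+\ell$. Let $b$ be the number of branch points. We show that $\delta(P)=0$ if and only if $b\le3$.

If $b\le3$, each $\mu_r$-eigenspace of $H^1$ has dimension at most $b-2\le1$. Since $\mu_r\subset K$, each $E_\chi$ has dimension at most one. So $\delta(P)=0$.

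If $b\ge4$, the genus is positive by Riemann–Hurwitz. Suppose $\delta(P)=0$. Then $H^{1,0}$ is flat, so by Torelli's theorem all smooth $C_P(z)$ are isomorphic to a single curve.

A curve of positive genus has only finitely many conjugacy classes of automorphisms with a fixed point. So the branch set takes finitely many values modulo $\mathrm{PGL}_2$. Its cross-ratios therefore take finitely many values, all nonzero.

As $z\to z_*$, two roots $y_1,y_2$ collide, and no other branch point tends to the same limit. For two further branch points $y_3,y_4$,
$$\frac{(y_1-y_2)(y_3-y_4)}{(y_1-y_3)(y_2-y_4)}\longrightarrow0.$$
This is a contradiction, so $\delta(P)>0$.

Finally, for $r\geq2$ the condition $b\le3$ holds in exactly two cases:

- $\ell=2$, and $r$ divides $s$ or $s+2$;
- $\ell=3$, and $r$ divides both $s$ and $s+3$, which forces $r=3$.

If $r\mid s$, a lattice shear fixing the vertical side moves the apex to $(r,0)$. This also covers $r=1$. If $r\mid s+\ell$, first apply the reflection $(m_1,m_2)\mapsto(m_1,\ell-m_2)$ and then shear. The resulting triangles are exactly those listed in Theorem C. ∎

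## References

- [ABK] M. Aganagic, V. Bouchard, A. Klemm, *Topological strings and (almost) modular forms*, Comm. Math. Phys. 277 (2008).
- [BC] A. Brini, R. Cavalieri, *Crepant resolutions and open strings II*, Épijournal Géom. Algébrique 2 (2018).
- [BCR] A. Brini, R. Cavalieri, D. Ross, *Crepant resolutions and open strings*, arXiv:1309.4438.
- [BG] J. Bryan, T. Graber, *The crepant resolution conjecture*, arXiv:math/0610129.
- [BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).
- [BKMP] V. Bouchard, A. Klemm, M. Mariño, S. Pasquetti, *Topological open strings on orbifolds*, Comm. Math. Phys. 296 (2010).
- [C] T. Coates, *On the crepant resolution conjecture in the local case*, arXiv:0810.2200.
- [CI] T. Coates, H. Iritani, *Gromov–Witten invariants of local $\mathbb P^2$ and modular forms*, Kyoto J. Math. 61 (2021).
- [CIJ] T. Coates, H. Iritani, Y. Jiang, *The crepant transformation conjecture for toric complete intersections*, Adv. Math. 329 (2018).
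- [CIT] T. Coates, H. Iritani, H.-H. Tseng, *Wall-crossings in toric Gromov–Witten theory I: crepant examples*, arXiv:math/0611550.
- [D] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- [EMO] B. Eynard, M. Mariño, N. Orantin, *Holomorphic anomaly and matrix models*, JHEP 06 (2007) 058.
- [EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007).
- [FLT] B. Fang, C.-C. M. Liu, H.-H. Tseng, *Open-closed Gromov–Witten invariants of 3-dimensional Calabi–Yau smooth toric DM stacks*, arXiv:1212.6073.
- [FLYZ] B. Fang, C.-C. M. Liu, S. Yu, Z. Zong, *All-genus open mirror symmetry for toric Calabi–Yau 3-orbifolds with multiple branes*, arXiv:2609.12955.
- [FLZ] B. Fang, C.-C. M. Liu, Z. Zong, *On the remodeling conjecture for toric Calabi–Yau 3-orbifolds*, J. Amer. Math. Soc. 33 (2020).
- [GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.
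- [I] H. Iritani, *Ruan's conjecture and integral structures in quantum cohomology*, Adv. Stud. Pure Math. 59 (2010).
- [LP] H. Lho, R. Pandharipande, *Crepant resolution and the holomorphic anomaly equation for $\mathbb C^3/\mathbb Z_3$*, arXiv:1804.03168.
- [R] D. Ross, *On the Gromov–Witten/Donaldson–Thomas correspondence and Ruan's conjecture for Calabi–Yau 3-orbifolds*, Comm. Math. Phys. 340 (2015).
- [S] T. Shioda, *An explicit algorithm for computing the Picard number of certain algebraic surfaces*, Amer. J. Math. 108 (1986).
- [Yu] S. Yu, *The open crepant transformation conjecture for toric Calabi–Yau 3-orbifolds*, arXiv:2002.08524.
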